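\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{parg}[thm]{}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ma}{\mathcal}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[K-stability of Fano varieties of $(k-1)$-planes in $Q_1\cap Q_2$]
{K\"ahler--Einstein metrics on Fano varieties of linear spaces contained in two quadrics}
\author{Claude}
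\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be the Fano manifold of $(k-1)$-planes in a general intersection of two
quadrics in $\pr^{N-1}$. We prove that $G$ is K-stable, and hence
K\"ahler--Einstein, for every $k\geq 2$ and every $N\geq 50k$. These manifolds
fill an open subset of an $(N-3)$-dimensional component of the K-moduli space.
The proof degenerates $G$ to a singular spherical Fano variety, and estimates the
barycenter of its moment polytope uniformly in $k$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}
\noindent This paper concerns K\"ahler--Einstein metrics on the varieties of linear
spaces contained in a smooth complete intersection of two quadrics. For linear
spaces of dimension zero the answer is known.

\begin{parg}\label{points}
Let $Z=Q_1\cap Q_2\subset\pr^{N-1}$ be a smooth complete intersection, $N\geq5$.
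Then $Z$ carries a K\"ahler--Einstein metric, by Arezzo, Ghigi and Pirola
\cite{AGP}. The resulting compact moduli spaces were described by Mabuchi and Mukai
\cite{MM} for quartic del Pezzo surfaces, and by Spotti and Sun \cite{SS} in every
dimension. The proof in \cite{AGP} exploits the $N$ double covers from $Z$ to a
quadric. The corresponding involutions also act on the varieties of
positive-dimensional linear spaces in $Z$, but there they no longer fix a divisor.
\end{parg}

Fix integers $k\geq 2$ and $N\geq 2k+3$, and a vector space $V$ of dimension $N$.
We set
$$
r:=N-2k-2,\qquad n:=k(r+1).
$$
Two varieties of dimension $n$ will be compared.

\begin{parg}[$G$]
Let $Z\subset\pr(V)$ be a smooth complete intersection of two quadrics, and let
$G\subset\Gr(k,V)$ parametrize the $(k-1)$-planes in $Z$. It is a smooth Fano
variety with $-K_G=\ma{O}(r)$; see \cite{reid}. For $r=1$ this is the variety
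studied by Araujo and Casagrande \cite{AC}. For $r=2$ it is a moduli space of
rank $2$ bundles on a hyperelliptic curve \cite{DR}, and for larger even $r$ it
is a moduli space of orthogonal bundles on such a curve \cite{ramanan}.
\end{parg}

\begin{parg}[$X$]\label{defX}
Set $a:=\lfloor N/2\rfloor$. Choose coordinates $u_1,\dots,u_a,w_1,\dots,w_a$ on
$V$, together with one more coordinate $x$ when $N$ is odd. When $N$ is even, we
read $x=0$ in all formulas. Let $X\subset\Gr(k,V)$ parametrize the $(k-1)$-planes
in the singular intersection of the quadrics
$$
q_1=u_1^2+\dots+u_a^2+x^2\qquad\text{and}\qquad q_2=w_1^2+\dots+w_a^2+x^2.
$$
\end{parg}

Our main result is the following.

\begin{thm}\label{main}
Let $k\geq2$ and $N\geq 50k$. If $Z\subset\pr^{N-1}$ is a general intersection of
two quadrics, then the variety $G$ of $(k-1)$-planes in $Z$ is K-stable. In
particular, $G$ admits a K\"ahler--Einstein metric.
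\end{thm}

\begin{corollary}\label{moduli}
For $k\geq 2$ and $N\geq50k$, the K-moduli space of Fano varieties of dimension
$n$ has an irreducible component of dimension $N-3$ whose general point is such a
variety $G$.
\end{corollary}

We deduce both statements from the next one.

\begin{thm}\label{special}
Let $k\geq2$ and $N\geq 50k$. Then $X$ is a K-polystable Fano variety with
Gorenstein canonical singularities.
\end{thm}

Theorem~\ref{main} appears to be new for every $k\geq2$, including the case of
lines. It is only a partial extension of Paragraph~\ref{points}. We do not prove
K-stability for every smooth $Z$, and we say nothing about $N<50k$. In particular,
the varieties of \cite{AC} and \cite{DR} are not covered. The constant $50$ has
not been optimized.

Specializing to a member with many symmetries is a standard way of proving that a
general Fano variety is K-stable; see \cite{calabi}. Here $X$ is spherical, and the
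reduction of K-polystability to the position of a barycenter is due to Delcroix
\cite{delcroix}. We use it in valuative form, through a theorem of Zhuang
\cite{zhuang}. The main work lies in locating the barycenter, on a simplex of
dimension $k$ or $2k$, for all $k$ at once. The relevant measure resembles the
Jacobi ensemble of random matrix theory, and we estimate it by integration by
parts, as is customary there.

Section~\ref{pencils} treats the varieties of linear spaces of possibly singular
pencils. In Section~\ref{secX} we decompose the homogeneous coordinate ring of $X$.
Section~\ref{bary} contains the barycenter estimate, and Section~\ref{valuations}
the proof of Theorem~\ref{special}. In Section~\ref{final} we deform $X$ to $G$.

\medskip
\noindent{\bf Notation and conventions.}
The ground field is $\C$. We write $\Gr(k,V)$ for the Grassmannian of
$k$-dimensional vector subspaces, and $\ma{S}$, $\ma{Q}$ for its tautological
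subbundle and quotient bundle. Partitions have at most $k$ parts, and
$|\mu|=\sum\mu_i$. For a prime divisor $E$ over a klt Fano variety, $A(E)$ is its
log discrepancy and $S(E)$ is the expected vanishing order of the anticanonical
class along $E$. From now on $k\geq2$ and $N\geq50k$. With $b:=a-2k$, we have
\begin{equation}\label{numbers}
b\geq 23k,\qquad r\geq 47k,\qquad b+k\leq r/2+1.
\end{equation}

\section{Pencils of quadrics and their linear spaces}\label{pencils}
\noindent In this section we isolate an open class of pencils for which the
cohomology of the variety of linear spaces is easy to compute.

\begin{parg}[Admissible pencils]
Let $\Pi\subset\Sym^2V^*$ be a two-dimensional subspace. Let
$G_\Pi\subset\Gr(k,V)$ be the zero scheme of the induced section of
$\Pi^*\otimes\Sym^2\ma{S}^*$. The condition that $\Pi$ pull back to zero defines a
cone
$$
\wh G_\Pi\subset\Hom(\C^k,V)
$$
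by $k(k+1)$ quadratic equations. The open subset $\wh G_\Pi^\circ$ of injective
maps is a principal $\GL_k$-bundle over $G_\Pi$.

We call $\Pi$ \emph{admissible} if these equations form a regular sequence,
$\wh G_\Pi$ has rational singularities, and
$\wh G_\Pi\smallsetminus\wh G_\Pi^\circ$ has codimension at least $4$ in
$\wh G_\Pi$. All three conditions can be tested at the vertex. By semicontinuity of
dimension and Elkik's theorem \cite{elkik}, admissibility is an open condition.

If $\Pi$ is admissible, then $G_\Pi$ is an irreducible local complete intersection
of dimension $n$ with rational singularities. Thus it is Gorenstein and canonical,
and $-K_{G_\Pi}=\ma{O}(r)$ by adjunction. These varieties form a flat family.
\end{parg}

\begin{lemma}\label{cohomology}
Let $\Pi$ be admissible.
\begin{enumerate}[$(i)$]
\item If $\ma{W}$ is the bundle on $G_\Pi$ associated with a representation $W$ of
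$\GL_k$, then $H^0(\ma{W})=(\C[\wh G_\Pi]\otimes W)^{\GL_k}$ and
$H^1(\ma{W})=H^2(\ma{W})=0$.
\item The kernel of the natural map
$$
\End(V)/\C\longrightarrow\Hom(\Pi,\Sym^2V^*/\Pi)
$$
is $H^0(T_{G_\Pi})$. If $G_\Pi$ is smooth, its cokernel is $H^1(T_{G_\Pi})$.
\item If $\Pi$ defines a smooth complete intersection, then $H^0(T_{G_\Pi})=0$ and
$h^1(T_{G_\Pi})=N-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone is Cohen--Macaulay and we remove a subset of codimension at least $4$.
Hence $H^0(\wh G_\Pi^\circ,\ma{O})=\C[\wh G_\Pi]$ and
$H^i(\wh G_\Pi^\circ,\ma{O})=0$ for $i=1,2$. Tensoring with $W$ and taking
invariants gives $(i)$.

In particular $H^0(\ma{S}^*\otimes\ma{S})=\C$, $H^0(\ma{S}^*)=V^*$ and
$H^0(\Sym^2\ma{S}^*)=\Sym^2V^*/\Pi$. The tautological sequence then yields
$H^0(\ma{S}^*\otimes\ma{Q})=\End(V)/\C$ and $H^1(\ma{S}^*\otimes\ma{Q})=0$.
So $(ii)$ follows from the exact sequence
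$$
0\longrightarrow T_{G_\Pi}\longrightarrow\ma{S}^*\otimes\ma{Q}
\longrightarrow\Pi^*\otimes\Sym^2\ma{S}^*,
$$
whose last map is surjective when $G_\Pi$ is smooth.

In case $(iii)$, the variety $G_\Pi$ is smooth and the pencil is diagonalizable,
with $N$ distinct singular members \cite{reid}. A connected group preserving $\Pi$
fixes their vertices, so it is diagonal. It also acts on $\Pi$ by scalars, since it
fixes $N\geq3$ lines in $\Pi$. Hence it consists of scalars, and the map in $(ii)$
is injective. Its cokernel has dimension $N(N+1)-4-(N^2-1)=N-3$.
\end{proof}

The ideal of $\wh G_\Pi$ is generated by copies of $\Sym^2\C^k$, so it contains no
copy of $\wedge^k\C^k$ in degree $k$. Therefore $(i)$ also gives
\begin{equation}\label{plucker}
H^0(G_\Pi,\ma{O}(1))=\wedge^kV^*.
\end{equation}

\section{The spherical variety $X$}\label{secX}
\noindent We now turn to the pencil of Paragraph~\ref{defX}, and denote its cone by
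$\wh X$. The group $H_0:=\SO_a\times\SO_a$ acts on $X$, and so does the involution
$\tau$ exchanging $u_i$ and $w_i$. We set $H:=H_0\rtimes\langle\tau\rangle$.

\begin{parg}[The null cone]\label{null}
For $c\geq2k+1$, let $Y_c$ be the scheme of $c\times k$ matrices $M$ with $M^tM=0$.
We use the following classical facts; see \cite[\S5.6]{GW} and \cite{kempf}. The
scheme $Y_c$ is an integral complete intersection of codimension $k(k+1)/2$ with
rational singularities. As a module over $\SO_c\times\GL_k$,
$$
\C[Y_c]=\bigoplus_\mu V_\mu\otimes S_\mu\C^k.
$$
Here $V_\mu$ is the irreducible $\SO_c$-module of highest weight $\mu$, and $S_\mu$
is the Schur functor. By Weyl's formula, $\dim V_\mu$ is a polynomial in $\mu$ whose
leading form is a positive multiple of
\begin{equation}\label{weyl}
f_c(\mu):=\prod_{i<l}(\mu_i^2-\mu_l^2)\prod_i\mu_i^{\,c-2k}.
\end{equation}
The matrices of rank less than $k$ have codimension $c-2k+1$ in $Y_c$.
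\end{parg}

\begin{lemma}\label{admissible}
The pencil $\langle q_1,q_2\rangle$ is admissible.
\end{lemma}

\begin{proof}
If $N$ is even, then $\wh X=Y_a\times Y_a$. At a non-injective point both matrices
have rank less than $k$, and this happens in codimension $2(b+1)\geq4$.

If $N$ is odd, then setting the $k$ entries of the row $x$ equal to zero cuts out
$Y_a\times Y_a$ in $\wh X$. So these entries and the equations of $\wh X$ form a
regular sequence. By \cite{elkik}, $\wh X$ has rational singularities at the
vertex, hence everywhere. The codimension bound follows by restricting to $x=0$.
\end{proof}

\begin{parg}[The coordinate ring]\label{ring}
Set $R_m:=H^0(X,\ma{O}(m))$. By Lemma~\ref{cohomology}, this is the part of
$\C[\wh X]$ on which $\GL_k$ acts by $\det^m$. When $N$ is odd, the Koszul resolution
shows that $\C[\wh X]$ and $\C[Y_a\times Y_a\times\C^k]$ are isomorphic as
$H_0\times\GL_k$-modules.

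Given $m$ and a partition $\nu$, put $\lambda_i:=m-\nu_{k+1-i}$. Schur's lemma and
Pieri's rule give
$$
R_m=\bigoplus_{(\mu,\nu)}V_\mu\otimes V_\nu,
$$
where the sum runs, without multiplicities, over the pairs satisfying
\begin{equation}\label{simplex}
m\geq\lambda_1\geq\mu_1\geq\lambda_2\geq\mu_2\geq\dots\geq\lambda_k\geq\mu_k\geq0,
\qquad \lambda=\mu\ \text{ if $N$ is even.}
\end{equation}
In particular $X$ is spherical under $H_0$.

Write $\omega_j:=(1^j,0^{k-j})$. The triples $(m,\mu,\nu)$ satisfying
\eqref{simplex} form a free monoid, with basis
\begin{equation}\label{basis}
\begin{aligned}
&(1,\omega_j,\omega_{k-j}),&&0\leq j\leq k,\\
&(1,\omega_j,\omega_{k-1-j}),&&0\leq j\leq k-1\quad\text{(only for $N$ odd).}
\end{aligned}
\end{equation}
Since $\bigoplus R_m$ is a domain, each highest weight vector is, up to a scalar, a
monomial in those of $R_1$. By \eqref{plucker}, the summand of $R_1$ in the first
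line of \eqref{basis} is spanned by the Pl\"ucker coordinates with $j$ indices among
the $u_i$ and the others among the $w_i$. For the second line, one of the other
indices is $x$.
\end{parg}

\section{The barycenter of the moment polytope}\label{bary}
\noindent Let $\Delta$ be the simplex of real pairs $(\mu,\nu)$ satisfying
\eqref{simplex} with $m=r$. We denote by $\E$ the expectation for the probability
measure on $\Delta$ with density proportional to $f_a(\mu)f_a(\nu)$. This measure is
invariant under the exchange of $\mu$ and $\nu$. Set
$$
\kappa:=(a-2,a-4,\dots,a-2k).
$$

\begin{proposition}\label{barycenter}
We have $\E(\mu_1+\dots+\mu_j)>\kappa_1+\dots+\kappa_j$ for $1\leq j<k$. For $j=k$,
the inequality holds if $N$ is odd, and becomes an equality if $N$ is even.
\end{proposition}

We begin with the case $j=k$. Consider
$$
p:=\E(|\lambda|-|\mu|)=kr-2\,\E|\mu|.
$$
If $N$ is even, then $p=0=kr-2|\kappa|$. If $N$ is odd, then $kr-2|\kappa|=k$, and
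the assertion is the following lemma.

\begin{lemma}\label{trace}
If $N$ is odd, then $p<k$.
\end{lemma}

\begin{proof}
We compute $p$ on a more convenient pencil. Suppose that $\C^*$ acts on $V^*$ with
weights $d_1,\dots,d_N$, and that a pencil is spanned by eigenvectors of weights
$e_1,e_2$. If the equations of its cone form a regular sequence, then the character
of $\C^*\times\GL_k$ on the coordinate ring is
$$
\frac{\prod_{l=1}^2\prod_{i\leq j}(1-s^{e_l}\zeta_i\zeta_j)}
{\prod_{h=1}^N\prod_i(1-s^{d_h}\zeta_i)}.
$$
Differentiate at $s=1$ and take the coefficient of $\det^m$. We find that the mean
$\C^*$-weight on the $\det^m$-part has the form
$$
C_m\sum_h d_h-D_m(e_1+e_2),
$$
where $C_m$ and $D_m$ depend only on $N$, $k$ and $m$.

First take the cone $Y_a\times Y_a\times\C^k$, with $\C^*$ scaling the last factor.
By Paragraph~\ref{ring} and \eqref{weyl}, we get $p=\lim_m rC_m/m$.

Next take $Y_{2k+1}\times Y_{N-2k-1}$ and scale either factor. The two mean weights
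add up to $km$, and their difference is $(N-4k-2)C_m=(r-2k)C_m$. In the limit,
\begin{equation}\label{pT}
(r-2k)\,p=kr-2T,
\end{equation}
where $T$ is the mean of $\sum t_i$ on $r\geq t_1\geq\dots\geq t_k\geq0$ for the
density
$$
\prod_{i<l}(t_i-t_l)^2(t_i+t_l)(2r-t_i-t_l)\ \prod_it_i\,(r-t_i)^{r-2k+1}.
$$

The vector field $\sum t_i(r-t_i)\partial_{t_i}$ is tangent to all facets. So the
sum of its divergence and of the logarithmic derivative of the density along it has
mean zero. The divergence and the last product contribute
$2kr-(r-2k+4)\sum t_i$. The factor $(t_i-t_l)^2$ contributes $2(r-t_i-t_l)$. The
factor $t_i+t_l$ contributes a weighted average of $r-t_i$ and $r-t_l$, hence at
least $r-t_i-t_l$. Similarly $2r-t_i-t_l$ contributes at least $-t_i-t_l$. Adding
up, we obtain
$$
(r+2k)\,T\ \geq\ 2kr+3\binom k2r\ =\ \frac{k(3k+1)}2\,r.
$$
As $r\geq4k$, this gives $T>k^2$. Now \eqref{pT} yields $p<k$.
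\end{proof}

\begin{parg}[Centered coordinates]
Set $y_i:=2\mu_i/r-1$ and $z_i:=2\lambda_i/r-1$. Then $\Delta$ is given by
$$
1\geq z_1\geq y_1\geq z_2\geq\dots\geq z_k\geq y_k\geq-1,
$$
with $z=y$ if $N$ is even. The density is proportional to
$$
\pi:=\prod_{i<l}(y_i-y_l)(z_i-z_l)(2+y_i+y_l)(2-z_i-z_l)\
\prod_i(1+y_i)^b(1-z_i)^b.
$$
We treat both parities together. The vector fields below are tangent to $\{z=y\}$,
and for even $N$ their divergence is taken on this subspace.
\end{parg}

\begin{lemma}\label{second}
We have $\E\sum_{i}(y_i^2+z_i^2)\leq2k^2/b$.
\end{lemma}

\begin{proof}
The vector field
$\eta=\sum_i\big(y_i(1-y_i^2)\partial_{y_i}+z_i(1-z_i^2)\partial_{z_i}\big)$
is tangent to all facets of $\Delta$. Hence $\E(\dv\eta+\eta\log\pi)=0$.

The function $t(1-t^2)$ has derivative at most $1$. Thus $\dv\eta\leq2k$, and each of
the $k(k-1)$ factors $y_i-y_l$ and $z_i-z_l$ contributes at most $1$ to
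$\eta\log\pi$. Each of the $k(k-1)$ factors $2+y_i+y_l$ and $2-z_i-z_l$ contributes
at most $1/2$, because
$$
\frac{t(1-t^2)}{2+t+t'}\leq\frac14\qquad\text{for }t,t'\in(-1,1).
$$
The last product contributes $b\sum(y_i-z_i)-b\sum(y_i^2+z_i^2)$, and
$y_i\leq z_i$. Therefore
$b\,\E\sum(y_i^2+z_i^2)\leq2k+\frac32k(k-1)\leq2k^2$.
\end{proof}

\begin{lemma}\label{gap}
For $1\leq j<k$, the number $P_j:=\E\sum_{i\leq j}(y_i+z_i)$ satisfies
$P_j>8j(k-j)/r$.
\end{lemma}

\begin{proof}
The measure is invariant under $(y_i,z_i)\mapsto(-z_{k+1-i},-y_{k+1-i})$. Hence
$\E\sum_i(y_i+z_i)=0$ and $P_j=P_{k-j}$, and we may assume that $j\leq k/2$.

Choose a random point of $\Delta$. Independently, let $(t,t')$ be chosen uniformly
among the $2j(k-j)$ pairs $(y_i,y_l)$ and $(z_i,z_l)$ with $i\leq j<l$. Set
$$
\gamma:=\E(t-t')=\frac{kP_j}{2j(k-j)},\qquad M:=\E\,\frac{1-t^2}{t-t'}.
$$
We must show that $\gamma>4k/r$. Suppose instead that $\gamma\leq4k/r$, so that
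$\gamma\leq4/47$ by \eqref{numbers}.

We first bound $M$ from below. The variable $t'$ is uniformly distributed among
$2(k-j)\geq k$ coordinates. By Lemma~\ref{second}, $\E\,t'^2\leq2k/b\leq2/23$.
Thus $\E|t|\leq\E|t'|+\gamma<0.39$. Since $\sqrt{1-t^2}\geq1-|t|$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{lower}
M\ \geq\ \frac{\big(\E\sqrt{1-t^2}\big)^2}{\gamma}\ \geq\ (0.61)^2\cdot\frac{47}4\ >\ 4.3.
\end{equation}

For an upper bound, consider
$$
\xi=\sum_{i\leq j}\big((1-y_i^2)\partial_{y_i}+(1-z_i^2)\partial_{z_i}\big).
$$
It points inwards along the facet $y_j=z_{j+1}$, and is tangent to the other facets.
By the divergence theorem, $\E(\dv\xi+\xi\log\pi)\leq0$. Write
$\Sigma:=\sum_{i\leq j}(y_i+z_i)$. The terms are as follows.
\begin{enumerate}[--]
\item The divergence is $-\Sigma$ if $N$ is even, and $-2\Sigma$ if $N$ is odd.
\item The last product in $\pi$ contributes $-b\Sigma$.
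\item The factors $y_i-y_l$ and $z_i-z_l$ with $i<l\leq j$ contribute
$-(j-1)\Sigma$.
\item Those with $i\leq j<l$ contribute $2j(k-j)M$ in expectation.
\item The factors $2+y_i+y_l$ give a non-negative contribution.
\item The factors $2-z_i-z_l$ contribute at least $-2j(k-1)\geq-4j(k-j)$, because
$(1-z_i^2)/(2-z_i-z_l)\leq2$.
\end{enumerate}
As $\E\Sigma=P_j\geq0$, we obtain $2j(k-j)(M-2)\leq(b+j+1)P_j$. Using
\eqref{numbers},
$$
M\ \leq\ 2+\frac{(b+k)\gamma}{k}\ \leq\ 2+\frac4r\Big(\frac r2+1\Big)\ <\ 4.1.
$$
This contradicts \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{barycenter}]
It remains to consider $j<k$. We have $\lambda_i\geq\mu_i$ for every $i$, and
$p/2\leq k/2\leq j(k-j)$. By Lemma~\ref{gap},
$$
\E\sum_{i\leq j}\mu_i\ \geq\ \frac{jr}2+\frac{rP_j}4-\frac p2\ >\ \frac{jr}2+j(k-j)
\ =\ j\Big(\frac N2-j-1\Big).
$$
The last number is at least $j(a-j-1)=\sum_{i\leq j}\kappa_i$.
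\end{proof}

\section{Invariant divisors over $X$}\label{valuations}
\noindent In this section we prove Theorem~\ref{special}. We rely on two known
results.

\begin{thm}[{\cite[Corollary 4.14]{zhuang}}]\label{equivariant}
Let a reductive group act on a klt Fano variety. If $A(E)>S(E)$ for every invariant
prime divisor $E$ over the variety, then the variety is K-polystable.
\end{thm}

\begin{parg}[The anticanonical section; see {\cite[\S4]{brion}} and \cite{GH}]\label{sigma}
Consider a spherical homogeneous space under a connected reductive group. Let $B$ be
a Borel subgroup, and let $P$ be the stabilizer of the open $B$-orbit. There is a
$B$-semi-invariant anticanonical section $\sigma$ whose weight is the sum of the roots
of the unipotent radical of $P$. It extends to every normal equivariant embedding,
and vanishes to order exactly one along each invariant prime divisor. Consequently,
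for an invariant prime divisor $E$ over a Gorenstein embedding, we have
$A(E)=\ord_E(\sigma)$.

For $X$, the open $B$-orbit is the locus where no highest weight vector vanishes. By
\eqref{basis}, $P$ is the stabilizer of two isotropic flags with members of dimensions
$1,\dots,k$, one for each factor of $H_0$. For $\SO_a$, the corresponding sum of roots
is $\kappa$. So $\sigma$ is the highest weight vector of
$V_\kappa\otimes V_\kappa\subset R_r$.
\end{parg}

Fix an $H$-invariant prime divisor $E$ over $X$, and set $v:=\ord_E$. The filtration
defined by $v$ on $R_m$ consists of $H_0$-submodules. As $R_m$ has no multiplicities,
each of them is a sum of some of the $V_\mu\otimes V_\nu$. Thus $v$ takes a single
value $v(m,\mu,\nu)$ on the non-zero vectors of each summand. By
Paragraph~\ref{ring}, this value is a linear function of $(m,\mu,\nu)$.
Paragraph~\ref{sigma} and \eqref{weyl} now give
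\begin{equation}\label{AS}
A(E)=v(r,\kappa,\kappa),\qquad S(E)=\E\,v(r,\mu,\nu).
\end{equation}

\begin{lemma}\label{dominant}
There are a real number $c$ and a non-zero linear form $\ell(\mu)=\sum\ell_i\mu_i$,
with $\ell_1\geq\dots\geq\ell_k$, such that:
\begin{enumerate}[$(i)$]
\item if $N$ is even, then $v(m,\mu,\nu)=cm-\ell(\mu)$ and $\sum\ell_i=0$;
\item if $N$ is odd, then $v(m,\mu,\nu)=cm-\ell(\mu)-\ell(\nu)$ and $\ell_k\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expression for $v$ holds in $(i)$ because $\nu$ is determined by $m$ and $\mu$,
and in $(ii)$ because $v$ is $\tau$-invariant. If $\ell$ were zero, then $v$ would be
constant on each $R_m\smallsetminus\{0\}$, hence trivial on the function field.

Let $\alpha_j$ and $\beta_j$ be the values of $v$ on the first and second line of
\eqref{basis}. We recall the exchange inequality for Pl\"ucker coordinates. Given
index sets $I,J$ and $i\in I\smallsetminus J$, the Pl\"ucker relations provide
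$l\in J\smallsetminus I$ with
$$
v(p_I)+v(p_J)\geq v(p_{I-i+l})+v(p_{J+i-l}).
$$
Let $1\leq j<k$. We take $I$ with $j+1$ indices among the $u$'s and without $x$. We
take $J$ with $j-1$ indices among the $u$'s, all contained in $I$. Finally we let
$i\in I\smallsetminus J$ be one of the $u$'s. Then $l$ is not one of the $u$'s.

If $N$ is even, we get $\alpha_{j+1}+\alpha_{j-1}\geq2\alpha_j$, which means
$\ell_j\geq\ell_{j+1}$. Invariance under $\tau$ gives $\alpha_0=\alpha_k$, that is,
$\sum\ell_i=0$.

If $N$ is odd, we choose $J$ containing $x$. Whether $l$ is $x$ or one of the $w$'s,
we get $\alpha_{j+1}+\beta_{j-1}\geq\alpha_j+\beta_j$. Again this means
$\ell_j\geq\ell_{j+1}$. Now let $K$ be a set of $k-1$ indices among the $u$'s. For
$[L]\in X$, the vector with coordinates $\pm p_{K+i}(L)$ belongs to $L$. So it is
isotropic for $q_1$, and on $X$ we have
$$
p_{K+x}^2=-\sum_{u_i\notin K}p_{K+u_i}^2.
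$$
Hence $\beta_{k-1}\geq\alpha_k$, that is, $\ell_k\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{special}]
By Lemma~\ref{admissible}, $X$ is a Gorenstein canonical Fano variety. Let $E$ and
$\ell$ be as above, and put $\ell_{k+1}:=0$. By \eqref{AS}, the difference
$A(E)-S(E)$ is a positive multiple of
$$
\E\,\ell(\mu)-\ell(\kappa)=\sum_{j=1}^k(\ell_j-\ell_{j+1})
\sum_{i\leq j}\big(\E\mu_i-\kappa_i\big).
$$
We apply Proposition~\ref{barycenter} and Lemma~\ref{dominant}. If $N$ is odd, all the
inner sums are positive, and the coefficients are non-negative and not all zero.

If $N$ is even, the term $j=k$ vanishes. The other inner sums are positive, and their
coefficients are non-negative. They are not all zero, since $\ell\neq0$ and
$\sum\ell_i=0$.

In both cases $A(E)>S(E)$, and Theorem~\ref{equivariant} applies to $H$.
\end{proof}

\section{The K-stability of $G$}\label{final}
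\noindent K-polystability is not an open condition, so we first pass to a finite
quotient of $X$ which is K-stable. We use the following facts.
\begin{enumerate}[(a)]
\item Let a finite group act faithfully on a klt Fano variety. The variety is
K-polystable if and only if the quotient, with its orbifold branch divisor, is a
K-polystable log Fano pair \cite[Theorem 1.2]{LZ}.
\item K-stability is open in $\mathbb{Q}$-Gorenstein families of log Fano pairs
\cite{BLX,LXZ}.
\item A K-stable Fano manifold admits a K\"ahler--Einstein metric \cite{CDS,tian}.
\end{enumerate}
Recall also that a K-polystable pair with finite automorphism group is K-stable.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose distinct non-zero numbers $c_1,\dots,c_a$, and consider the pencils
$$
\Pi_t:=\Big\langle\,q_1+t\sum_ic_iw_i^2,\ \ q_2+t\sum_ic_iu_i^2\,\Big\rangle.
$$
For $t$ in a neighborhood of $0$ they are admissible, and we write $G_t:=G_{\Pi_t}$.
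Thus $G_0=X$. For small $t\neq0$, the points $(1:tc_i)$, $(tc_i:1)$ and $(1:1)$ of
$\pr^1$ are distinct, so $\Pi_t$ defines a smooth complete intersection.

Let $\Gamma\subset\PGL(V)$ be the finite group generated by $\tau$ and by the sign
changes of the coordinates. It preserves every $\Pi_t$, and acts faithfully on every
$G_t$ by \eqref{plucker}. The quotients $G_t/\Gamma$, with their orbifold branch
divisors $D_t$, form a $\mathbb{Q}$-Gorenstein family of log Fano pairs. The central
fiber is K-polystable, by Theorem~\ref{special} and (a).

We claim that $(X/\Gamma,D_0)$ has finite automorphism group. A vector field on
$X/\Gamma$ tangent to $D_0$ lifts to a $\Gamma$-invariant vector field on $X$, first
in codimension one and then everywhere by normality. By Lemma~\ref{cohomology}, the
lift comes from a unique traceless endomorphism of $V$ preserving $\Pi_0$. This
endomorphism commutes with the sign changes, so it is diagonal. It therefore maps
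each of $q_1$ and $q_2$ to a multiple of itself. Hence its entries are constant on the
variables of $q_1$, and on those of $q_2$. Since it commutes with $\tau$, it is scalar,
and so it is zero. This proves the claim.

Thus $(X/\Gamma,D_0)$ is K-stable. By (b), so is $(G_t/\Gamma,D_t)$ for small $t$,
and then $G_t$ is K-polystable by (a). For small $t\neq0$ it has no vector fields, by
Lemma~\ref{cohomology}, so it is K-stable.

The admissible pencils defining smooth complete intersections form an open subset of
the irreducible variety $\Gr(2,\Sym^2V^*)$. We have found a K-stable member, so the
general one is K-stable by (b). The last assertion follows from (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{moduli}]
Let $\Pi$ be general. By Lemma~\ref{cohomology}, the Kodaira--Spencer map of the
family of all pencils is surjective at $\Pi$, and $h^1(T_{G_\Pi})=N-3$. So the
deformation space of $G_\Pi$ is smooth of dimension $N-3$, and all small deformations
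come from pencils. As $G_\Pi$ is K-stable, the K-moduli space (see \cite{LXZ}) is
locally the quotient of this deformation space by a finite group.
\end{proof}

\begin{thebibliography}{ACC+23}

\bibitem[AC17]{AC}
C.~Araujo and C.~Casagrande, \emph{On the Fano variety of linear spaces contained in
two odd-dimensional quadrics}, Geom.\ Topol.\ \textbf{21} (2017), 3009--3045.

\bibitem[ACC+23]{calabi}
C.~Araujo, A.-M.~Castravet, I.~Cheltsov, K.~Fujita, A.-S.~Kaloghiros,
J.~Martinez-Garcia, C.~Shramov, H.~S\"u\ss, and N.~Viswanathan, \emph{The Calabi
problem for Fano threefolds}, London Math.\ Soc.\ Lecture Note Ser., vol.~485,
Cambridge University Press, 2023.

\bibitem[AGP06]{AGP}
C.~Arezzo, A.~Ghigi, and G.~P.~Pirola, \emph{Symmetries, quotients and
K\"ahler--Einstein metrics}, J.\ Reine Angew.\ Math.\ \textbf{591} (2006), 177--200.

\bibitem[BLX22]{BLX}
H.~Blum, Y.~Liu, and C.~Xu, \emph{Openness of K-semistability for Fano varieties},
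Duke Math.\ J.\ \textbf{171} (2022), 2753--2797.

\bibitem[Bri97]{brion}
M.~Brion, \emph{Curves and divisors in spherical varieties}, Algebraic groups and Lie
groups, Austral.\ Math.\ Soc.\ Lect.\ Ser., vol.~9, Cambridge University Press, 1997,
pp.~21--34.

\bibitem[CDS15]{CDS}
X.~Chen, S.~Donaldson, and S.~Sun, \emph{K\"ahler--Einstein metrics on Fano manifolds.
I, II, III}, J.\ Amer.\ Math.\ Soc.\ \textbf{28} (2015), 183--278.

\bibitem[Del20]{delcroix}
T.~Delcroix, \emph{K-stability of Fano spherical varieties}, Ann.\ Sci.\ \'Ec.\ Norm.\
Sup\'er.\ \textbf{53} (2020), 615--662.

\bibitem[DR76]{DR}
U.~V.~Desale and S.~Ramanan, \emph{Classification of vector bundles of rank $2$ on
hyperelliptic curves}, Invent.\ Math.\ \textbf{38} (1976), 161--185.

\bibitem[Elk78]{elkik}
R.~Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent.\ Math.\
\textbf{47} (1978), 139--147.

\bibitem[GH15]{GH}
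G.~Gagliardi and J.~Hofscheier, \emph{Gorenstein spherical Fano varieties}, Geom.\
Dedicata \textbf{178} (2015), 111--133.

\bibitem[GW09]{GW}
R.~Goodman and N.~R.~Wallach, \emph{Symmetry, representations, and invariants},
Graduate Texts in Mathematics, vol.~255, Springer, 2009.

\bibitem[Kem76]{kempf}
G.~R.~Kempf, \emph{On the collapsing of homogeneous bundles}, Invent.\ Math.\
\textbf{37} (1976), 229--239.

\bibitem[LXZ22]{LXZ}
Y.~Liu, C.~Xu, and Z.~Zhuang, \emph{Finite generation for valuations computing
stability thresholds and applications to K-stability}, Ann.\ of Math.\ \textbf{196}
(2022), 507--566.

\bibitem[LZ22]{LZ}
Y.~Liu and Z.~Zhu, \emph{Equivariant K-stability under finite group action},
Internat.\ J.\ Math.\ \textbf{33} (2022), 2250007.

\bibitem[MM93]{MM}
T.~Mabuchi and S.~Mukai, \emph{Stability and Einstein--K\"ahler metric of a quartic
del Pezzo surface}, Einstein metrics and Yang--Mills connections, Dekker, 1993,
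pp.~133--160.

\bibitem[Ram81]{ramanan}
S.~Ramanan, \emph{Orthogonal and spin bundles over hyperelliptic curves}, Proc.\ Indian
Acad.\ Sci.\ Math.\ Sci.\ \textbf{90} (1981), 151--166.

\bibitem[Rei72]{reid}
M.~Reid, \emph{The complete intersection of two or more quadrics}, Ph.D.\ thesis,
University of Cambridge, 1972.

\bibitem[SS17]{SS}
C.~Spotti and S.~Sun, \emph{Explicit Gromov--Hausdorff compactifications of moduli
spaces of K\"ahler--Einstein Fano manifolds}, Pure Appl.\ Math.\ Q.\ \textbf{13}
(2017), 477--515.

\bibitem[Tia15]{tian}
G.~Tian, \emph{K-stability and K\"ahler--Einstein metrics}, Comm.\ Pure Appl.\ Math.\
\textbf{68} (2015), 1085--1156.

\bibitem[Zhu21]{zhuang}
Z.~Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability}, Invent.\
Math.\ \textbf{226} (2021), 195--223.

\end{thebibliography}
\end{document}
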